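# Counting monodromy-free Schrödinger operators: a proof of the weak BLZ conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the number of Bazhanov–Lukyanov–Zamolodchikov monster potentials of degree $N$ is at most the partition number $p(N)$, with equality for generic parameters. Counted with multiplicity, it equals $p(N)$ whenever the level $N$ Kac determinant is nonzero. This follows from a general theorem that counts monodromy-free operators on the sphere by multipartitions. The theorem also proves the count $p_3(N)$ predicted by Bazhanov and Lukyanov for the Fateev model.

## 1. Introduction

### 1.1 The problem

Let $P$ be a monic polynomial of degree $N$ with $P(0)\ne0$. The function
$$V(x)=\frac{L}{x^2}+x^{2\alpha}-2\frac{d^2}{dx^2}\log P(x^{2\alpha+2})$$
is a *monster potential* if, for every $E$, all solutions of $\psi''=(V+E)\psi$ are single-valued around every pole $x\neq0$. When the roots $z_k$ of $P$ are simple, this is equivalent [BLZ] to
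$$\sum_{j\ne k}\frac{z_k\big(z_k^2+(3+\alpha)(1+2\alpha)z_kz_j+\alpha(1+2\alpha)z_j^2\big)}{(z_k-z_j)^3}-\frac{\alpha z_k}{4(1+\alpha)}+\Delta=0,\tag{1.1}$$
where $\Delta=(4L+1-4\alpha^2)/(16(\alpha+1))$.

Bazhanov, Lukyanov and Zamolodchikov conjectured that monster potentials label the level $N$ states of quantum KdV with highest weight $\Delta$ and central charge $c=1-6\alpha^2/(\alpha+1)$. The enumerative part is the **weak BLZ conjecture** [CM, Conjecture 1.1]: for $\alpha>0$, the system (1.1) has at most $N!\,p(N)$ solutions with distinct nonzero entries, with equality for generic $(\alpha,L)$.

The best previous results are these.

* Conti and Masoero [CM] showed that, as $L\to\infty$, the rescaled roots converge to the roots of a Wronskian of Hermite polynomials. Their perturbative analysis treats roots of multiplicity at most 6 and leaves the conjecture open for $N\ge10$.
* Felder and Veselov [FV] identified these Wronskians with fixed points in Calogero–Moser space. They computed the relevant Hessian when the roots are simple, and suggested that their results might be useful for monster potentials.
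* Masoero and Ruzza [MR] treated $\alpha=1$. They counted the monster potentials that arise from Darboux transformations, related the count to irreducibility of the Verma module, and conjectured that there are no others.

**Theorem A.** *Let $N\ge1$ and $\alpha\in\mathbb C\setminus\{0,-1\}$.*

1. *For every $L$ there are at most $p(N)$ monster potentials of degree $N$, multiple roots allowed.*
2. *For all but finitely many $L$ there are exactly $p(N)$. If $\alpha\ne5/2$, then for all but finitely many $L$ they all have simple roots.*
3. *Suppose $L+\frac14\ne((\alpha+1)i-j)^2$ for all positive integers $i,j$ with $ij\le N$. Then their number, counted with multiplicity, is $p(N)$.*

*In particular, the weak BLZ conjecture holds for every $N$.*

The hypothesis in part 3 says exactly that the level $N$ Kac determinant at $(c,\Delta)$ is nonzero. Multiplicity is defined after Theorem B. We do not identify spectral determinants with eigenvalues of $Q$-operators, which is the other part of the conjecture in [BLZ]. We also do not decide simplicity of the roots at $\alpha=5/2$.

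### 1.2 The general theorem

Fix a finite set $S=S_0\cup\{\infty\}$ with $S_0\subset\mathbb C$. For each $s\in S$ fix $k_s\in\mathbb C$ and an integer $m_s\ge2$ such that
$$\sum_{s\in S}k_s=-4,\qquad m_s+k_s\ne0,\qquad r:=\sum_{s\in S}(m_s+1)-6\ge1 .$$
Put $\Pi=\prod_{s\in S_0}(z-s)^{k_s}$, $\varphi=\Pi'/\Pi$ and $e=\sum_{s\in S} m_s-4$. Then $e\ge1$. Let $\mathcal T$ be the vector space of functions
$$T=f(z)\Big/\prod_{s\in S_0}(z-s)^{m_s},\qquad f\in\mathbb C[z],\ \deg f\le e .$$
Let $t_s$ be the coefficient of $(z-s)^{-m_s}$ in the expansion of $T$ at $s\in S_0$. Let $t_\infty$ be the coefficient of $z^{m_\infty-4}$ at infinity.

Let $M(T)$ be the set of monic polynomials $P$ of degree $N$, with no roots in $S_0$, such that
$$\psi''=\big(T-2(\log P)''+\varphi\,(\log P)'+E\,\Pi\big)\psi\tag{1.2}$$
has trivial monodromy at every root of $P$ for every $E\in\mathbb C$.

Put $\hat t_s=t_s$ for $s\in S_0$, and $\hat t_\infty=t_\infty-N(k_\infty+2)$. We call $T$ *non-resonant at $s$* if

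* $m_s\ge3$ and $t_s\ne0$, or
* $m_s=2$ and $1+4\hat t_s\ne(i-(k_s+2)j)^2$ for all positive integers $i,j$ with $ij\le N$.

We call the data *exceptional* in three cases:

* $S=\{\infty\}$ and $m_\infty=6$ (the harmonic oscillator);
* $|S|=2$ and $(m_s,k_s)=(3,-2)$ at both points (the Mathieu equation);
* $|S|=2$, $(m_s,k_s)=(2,-12/7)$ at one point, and $m_s=3$ at the other ($\alpha=5/2$).

Let $p_r(N)$ be the number of $r$-tuples of partitions of total size $N$.

**Theorem B.**

1. *On a nonempty Zariski-open set $O\subset\mathcal T$ we have $|M(T)|=p_r(N)$. Unless the data are exceptional, $O$ can be chosen so that all these polynomials have simple roots.*
2. *For every $T$, each isolated point of $M(T)$ persists under all small perturbations of $T$. There are at most $p_r(N)$ isolated points.*
3. *If $T$ is non-resonant at every $s\in S$, then $M(T)$ is finite and has $p_r(N)$ elements counted with multiplicity.*

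The *multiplicity* of $P\in M(T)$ is the number of elements of $M(T')$ near $P$, for $T'\in O$ near $T$. Section 7 gives further applications.

### 1.3 Method

Like Bonneux and Kuijlaars [BK], we label Darboux–Crum Wronskians by tuples of partitions and reduce them by shifting Maya diagrams. We also turn trivial monodromy into a balance identity that locates zeros asymptotically.

For large $T$, a balance identity forces the roots into $r$ clusters. As in [CM], each cluster is modelled on a Hermite Wronskian, so it carries one partition. The main difficulty is that these Wronskians can have multiple roots. We resolve it on the Calogero–Moser space used in [FV], where a normal form shows that every multiple root splits into simple ones. Veselov's conjecture on the roots of Hermite Wronskians is not needed.

## 2. Local facts

A *flat coordinate* is a local coordinate $x(z)$ with $x'^2$ a constant multiple of $\Pi$. Replacing $\psi$ by $(x')^{1/2}\psi$ and rescaling $E$ turns (1.2) into $\psi_{xx}=(V+E)\psi$, where
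$$V=\frac{T+\frac12\{x,z\}}{x'^2}-2\partial_x^2\log P(z(x))$$
and $\{x,z\}$ is the Schwarzian derivative. On a coordinate disc $D$, let $\tau=\prod(x-x_k)$, where $x_k$ runs over the roots of $P$ in $D$. Then
$$V=U-2(\log\tau)'',\qquad U=T/x'^2+h.\tag{2.1}$$
The function $h$ is holomorphic on $D$ and independent of $T$. It depends holomorphically and symmetrically on the roots, also when they collide.

For a holomorphic $U$ on a disc $D$ and a monic $\tau$ with roots in $D$, call $(U,\tau)$ *free* if $V=U-2(\log\tau)''$ has trivial monodromy at each root for all $E$. Freeness passes to limits, because monodromy along a fixed circle depends continuously on the equation.

We use the criterion of Duistermaat and Grünbaum [DG, Proposition 3.3]. A double pole of $V$ at $y=x-x_0=0$ has trivial monodromy for all $E$ if and only if
$$V=\frac{d(d+1)}{y^2}+\sum_{j\ge-1}c_jy^j,\qquad d\in\mathbb Z_{>0},\quad c_{-1}=c_1=\dots=c_{2d-1}=0.\tag{2.2}$$
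We call $d$ the *index* of the pole. List the roots of $\tau$ with multiplicity. The condition $c_1=0$ reads
$$U'(x_k)=\sum_{j:\,x_j\ne x_k}\frac4{(x_k-x_j)^3}.\tag{2.3}$$
If the roots are simple, (2.3) is equivalent to freeness.

Let $J$ be a set of labels that does not separate equal roots. Summing (2.3) over $J$ gives the *balance identity*
$$\sum_{k\in J}U'(x_k)=\sum_{k\in J,\ j\notin J}\frac4{(x_k-x_j)^3}.\tag{2.4}$$

The next lemma is a local version of a density argument by Darboux transformations; compare [GM].

**Lemma 2.1.** *Let $(U,\tau)$ be free, with $U$ holomorphic near $\overline D$. Then it is a limit of free pairs $(U_\nu,\tau_\nu)$ in which $\tau_\nu$ has simple roots and $U_\nu$ is holomorphic near $\overline D$. The convergence $U_\nu\to U$ is uniform on $\overline D$.*

*Proof.* We use induction on the largest index $d$. There is nothing to prove if $d\le1$.

Choose a solution of $\psi''=V\psi$ that has a pole at every pole of $V$ and no zero on $\partial D$. This excludes only finitely many points and a real curve in the projective line of solutions. Put $V^-=V-2(\log\psi)''$.

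For $E\neq0$, the map $f\mapsto f'-(\psi'/\psi)f$ is a bijection from solutions for $V$ to solutions for $V^-$. So $V^-$ has trivial monodromy for $E\ne0$, and by continuity for all $E$. Each old index drops by one, and each zero of $\psi$ becomes a pole of index one.

By induction, $V^-$ is a uniform limit on $\partial D$ of monodromy-free potentials $V^-_\nu$ whose poles have index one. The function $\chi=1/\psi$ solves $\chi''=V^-\chi$. Choose solutions $\chi_\nu$ of $\chi_\nu''=V^-_\nu\chi_\nu$ whose Cauchy data at a point of $\partial D$ tend to those of $\chi$. By avoiding finitely many lines of solutions, we may assume that $\chi_\nu$ has a pole at every pole of $V_\nu^-$.

Then $V_\nu=V_\nu^--2(\log\chi_\nu)''$ is monodromy-free, has only poles of index one, and tends to $V$ uniformly on $\partial D$. Since
$$\frac1{2\pi i}\oint_{\partial D} x^{j+1}V\,dx=2(j+1)\sum_kx_k^j,$$
the polynomials $\tau_\nu$ eventually have the degree of $\tau$ and converge to it. The maximum principle gives $U_\nu\to U$. ∎

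## 3. Perturbations of the harmonic oscillator

### 3.1 Calogero–Moser space

Let
$$\mathcal C_n=\{(X,Z,v,w):[X,Z]=vw-I\}/GL_n,$$
where $X,Z$ are $n\times n$ matrices, $v$ is a column and $w$ is a row. This is a smooth affine symplectic variety [W]. If $F$ is the trace of a noncommutative polynomial in $X,Z$, its Hamiltonian vector field is
$$\dot X=\partial F/\partial Z,\qquad \dot Z=-\partial F/\partial X,\qquad \dot v=0,\quad \dot w=0,$$
with cyclic derivatives. For $U$ holomorphic near the spectrum of $X$, let $\xi_U$ be the Hamiltonian field of $\frac12\operatorname{tr}(Z^2-U(X))$:
$$\dot X=Z,\qquad \dot Z=\tfrac12U'(X).$$

Where $X$ has simple spectrum there are canonical coordinates $(x_k,p_k)$, with $X=\operatorname{diag}(x_k)$, $Z_{kk}=p_k$ and $Z_{jk}=(x_j-x_k)^{-1}$. The Hamiltonian becomes
$$\tfrac12\sum_k\big(p_k^2-U(x_k)\big)-\sum_{j<k}(x_j-x_k)^{-2}.$$
Its critical points are given by $p=0$ and (2.3). Thus the zeros of $\xi_U$ with simple spectrum correspond, through $\tau=\det(x-X)$, to the free pairs with simple roots.

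Write $\xi_0$ for $\xi_U$ with $U=x^2$, and put $Y=Z-X$. The field $\xi_0$ generates the $\mathbb C^*$-action with weights $1$ and $-1$ on $Z+X$ and $Y$. We need the following result of Wilson.

**Fact.** *This action has exactly $p(n)$ fixed points $c_\lambda$, indexed by the partitions $\lambda=(\lambda_1,\dots,\lambda_l)$ of $n$. At $c_\lambda$,*
$$\det(x-X+3sY^2)=\mathrm{const}\cdot\operatorname{Wr}\big(e^{s\partial^3}H_{n_1},\dots,e^{s\partial^3}H_{n_l}\big),\qquad n_i=\lambda_i+l-i,\tag{3.1}$$
*where $H_j$ are the Hermite polynomials. The polynomials $W_\lambda=\det(x-X)|_{c_\lambda}$ are distinct.*

In (3.1), both sides are proportional to the Schur function $s_\lambda$ with power sums $(x,-\frac12,3s,0,\dots)$. For the left side this is [W, (6.14)]. For the right side it is the Wronskian formula for Appell polynomials. Both formulas, and the other assertions, are recalled in [FV, §§2–3].

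The fixed points are isolated, so no tangent weight is zero. Hence the linearization of $\xi_0$ at $c_\lambda$ is invertible.

Fix $D=\{|x|<2R\}$, where all roots of all $W_\lambda$ with $|\lambda|=n$ lie in $|x|<R$. Consider $U$ in a small ball around $x^2$ in the Banach space of bounded holomorphic functions on $D$. By the implicit function theorem, $\xi_U$ has a unique zero $c_\lambda(U)$ near $c_\lambda$, and it depends holomorphically on $U$. Let $\tau_\lambda(U)$ be the characteristic polynomial of $X$ at this point.

### 3.2 Two algebraic lemmas

Write $\langle A\rangle=wAv$. The defining relation gives
$$\langle A[X,Z]B\rangle=\langle A\rangle\langle B\rangle-\langle AB\rangle.\tag{3.2}$$
It also gives
$$\operatorname{tr}(A[X,Z]B)=\langle BA\rangle-\operatorname{tr}AB,\qquad (b+1)\operatorname{tr}X^aZ^b=\sum_{i=0}^b\langle Z^{b-i}X^aZ^i\rangle,$$
where the last formula comes from $\operatorname{tr}[X,X^aZ^{b+1}]=0$. In particular $\langle X^a\rangle=\operatorname{tr}X^a$.

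By induction on length, the trace of any word is a linear combination of brackets of words. Traces and brackets generate the $GL_n$-invariants. So the brackets generate $\mathbb C[\mathcal C_n]$.

**Lemma 3.1.** *Let $c_\nu$ be a zero of $\xi_{U_\nu}$, with characteristic polynomial $\tau_\nu$. Suppose $U_\nu$ converges on $D$ and $\tau_\nu$ converges to a polynomial with roots in $D$. Then $c_\nu$ converges in $\mathcal C_n$.*

*Proof.* At $c_\nu$ we may replace $U_\nu'(X)$ by $\rho_\nu(X)$, where $\rho_\nu$ is the remainder of $U_\nu'$ modulo $\tau_\nu$. These polynomials converge.

We show that every bracket converges, by induction on the number of letters $Z$. Brackets without $Z$ are power sums of the roots. At $c_\nu$,
$$0=\xi_{U_\nu}\langle X^{a+1}Z^b\rangle=\sum_{i=0}^a\langle X^iZX^{a-i}Z^b\rangle+\frac12\sum_{i=0}^{b-1}\langle X^{a+1}Z^i\rho_\nu(X)Z^{b-1-i}\rangle .$$
By (3.2), reordering a word changes its bracket by a polynomial in brackets with fewer $Z$'s. So $(a+1)\langle X^aZ^{b+1}\rangle$ converges, and then so does every bracket with $b+1$ letters $Z$. ∎

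Put $G=(x-X)^{-1}$. Let $\mathcal A_k$ be the $\mathbb C[x]$-span of products of brackets of words in $X,Z,G$ that contain at most $k$ letters $Z$ or $G$ in total.

**Lemma 3.2.**

(a) *At $c_\lambda$, each element of $\mathcal A_k$ is a rational function of $x$ whose finite poles have order at most $k$.*

(b) *The Hamiltonian field of the trace of a word with at most $b$ letters $Z$ maps $\mathcal A_k$ into $\mathcal A_{k+b}$.*

*Proof.* (b) Each word in $\dot X$ has at most $b-1$ letters $Z$, each word in $\dot Z$ has at most $b$, and $\dot G=G\dot XG$.

(a) It suffices to treat a single bracket. We use induction on its number $b$ of letters $Z$. For $b=0$, use $\langle X^aG^i\rangle=\operatorname{tr}X^aG^i$.

Let $b\ge1$. By (3.2) and $[G,Z]=GvwG-G^2$, reordering a word produces only terms of $\mathcal A_k$ with fewer $Z$'s. Since $XG=xG-I$, it suffices to show that $\langle G^iZ^b\rangle$ has poles of order at most $i+b$ for $i\ge1$. These functions are constant multiples of the successive derivatives of $\langle GZ^b\rangle$, so the case $i=2$ suffices. At $c_\lambda$,
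$$0=\xi_0\langle GZ^{b-1}\rangle=\langle GZGZ^{b-1}\rangle+\sum_{i=0}^{b-2}\langle GZ^iXZ^{b-2-i}\rangle .$$
After reordering, this expresses $\langle G^2Z^b\rangle$ by terms of $\mathcal A_{b+2}$ with fewer $Z$'s. ∎

### 3.3 Multiple roots split

**Proposition 3.3.** *Let $U_\varepsilon=x^2+\sum_{k\ge1}\varepsilon^kU_k(x)$ be a holomorphic family in which $U_k$ is a polynomial of degree at most $k+2$. Suppose $U_1=\kappa x^3$ with $\kappa\ne0$. Then $\tau_\varepsilon=\tau_\lambda(U_\varepsilon)$ has simple roots for all small $\varepsilon\ne0$.*

*Proof.* **Step 1: Birkhoff normal form.** Let $\mathfrak g_j$ be the space of Hamiltonian fields of traces of noncommutative polynomials of degree at most $j$. The Poisson bracket of two such traces is again a trace, so $[\mathfrak g_i,\mathfrak g_j]\subset\mathfrak g_{i+j-2}$. Writing words in $Z\pm X$ shows that $\operatorname{ad}\xi_0$ is diagonalizable on $\mathfrak g_j$.

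The coefficient of $\varepsilon^k$ in $\xi_{U_\varepsilon}$ lies in $\mathfrak g_{k+2}$. Conjugation by $e^{\varepsilon^k\eta_k}$ with $\eta_k\in\mathfrak g_{k+2}$ preserves this property. It leaves the lower coefficients unchanged and adds $[\eta_k,\xi_0]$ to the $k$-th. We can therefore choose the $\eta_k$ successively so that
$$\tilde\xi=\Phi\,\xi_{U_\varepsilon}\Phi^{-1},\qquad \Phi=\cdots e^{\varepsilon^2\eta_2}e^{\varepsilon\eta_1},$$
commutes with $\xi_0$ as a formal series in $\varepsilon$.

A field commuting with $\xi_0$ vanishes at $c_\lambda$, because the linearization of $\xi_0$ there is invertible. Hence the ring homomorphism $f\mapsto(\Phi f)(c_\lambda)$ kills every $\xi_{U_\varepsilon}f$. It is thus a formal curve of zeros of $\xi_{U_\varepsilon}$ through $c_\lambda$. By uniqueness in the formal implicit function theorem, it is the Taylor series of $c_\lambda(U_\varepsilon)$. In particular,
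$$\tau_\varepsilon'/\tau_\varepsilon=(\Phi\langle G\rangle)(c_\lambda).\tag{3.3}$$

**Step 2: the leading poles.** Put $F=\frac\kappa3\operatorname{tr}Z^3-\frac\kappa2\operatorname{tr}X^2Z$. Then $\xi_0F=-\frac\kappa2\operatorname{tr}X^3$, so we may take $\eta_1$ to be the Hamiltonian field of $F$.

Write $\eta_1=\kappa\theta+\eta'$, where $\theta$ is the field of $\frac13\operatorname{tr}Y^3$, namely $\dot X=Y^2$, $\dot Y=0$. The words in the Hamiltonian of $\eta'$ have at most two $Z$'s. By Lemma 3.2(b), the fields $\theta$, $\eta'$ and $\eta_j$ raise the index of $\mathcal A_k$ by at most $3$, $2$ and $j+2$ respectively.

Now $\langle G\rangle\in\mathcal A_1$, and $j+2<3j$ for $j\ge2$. So the coefficient of $\varepsilon^k$ in $\Phi\langle G\rangle-e^{\kappa\varepsilon\theta}\langle G\rangle$ lies in $\mathcal A_{3k}$. Put
$$\tau^*_\varepsilon=\det(x-X-\kappa\varepsilon Y^2)\big|_{c_\lambda}.$$
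By (3.3) and Lemma 3.2(a), the coefficient of $\varepsilon^k$ in $(\log\tau_\varepsilon)'-(\log\tau_\varepsilon^*)'$ has poles of order at most $3k$.

Let $b$ be a root of $W_\lambda$. Multiply this difference by $(x-b)^j$ and integrate around a small fixed circle about $b$. Only terms with $3k>j$ contribute. So the sums $\sum(x_i-b)^j$ over the roots near $b$ of $\tau_\varepsilon$ and of $\tau_\varepsilon^*$ differ by $o(|\varepsilon|^{j/3})$.

Put $\sigma^3=-\kappa\varepsilon/3$. By Newton's identities, it suffices to show that the rescaled roots $(x_i-b)/\sigma$ of $\tau^*_\varepsilon$ near $b$ have distinct finite limits.

**Step 3: the local Maya diagram.** Choose a basis $f_i=(x-b)^{e_i}+\dots$ of the span of the $H_{n_i}$, with distinct vanishing orders $e_i$. The multiplicity of $b$ in $W_\lambda$ is $m=\sum e_i-\binom l2$. By (3.1),
$$\tau^*_\varepsilon(b+\sigma y)=\mathrm{const}\cdot\sigma^m\big(Q(y)+O(\sigma)\big),\qquad Q=\operatorname{Wr}\big(e^{\partial^3}y^{e_1},\dots,e^{\partial^3}y^{e_l}\big),$$
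and $Q$ has degree $m$.

The span is invariant under $\partial^2-2x\partial$, which lowers any vanishing order $\ge2$ by exactly two. So the set $\{e_i\}$ is closed under subtracting 2 from elements $\ge2$. If it contains $0$, delete $0$ and lower the other elements by one. This shift of the Maya diagram preserves the closure property and changes $Q$ by a nonzero constant.

After finitely many shifts the set does not contain $0$, so it is $\{1,3,\dots,2d-1\}$. Up to scaling, $Q$ is then the $d$-th Yablonskii–Vorob'ev polynomial [KO]. These polynomials have simple roots [FOU]. ∎

**Proposition 3.4.** *Let $U$ be holomorphic near $\overline D$ and sufficiently close to $x^2$ on $D$. The monic $\tau$ of degree $n$, with roots in $|x|<R$, for which $(U,\tau)$ is free are exactly the $p(n)$ distinct polynomials $\tau_\lambda(U)$.*

*Proof.* Let $U_\nu\to x^2$, and let $(U_\nu,\tau_\nu)$ be free with simple roots in $|x|<R$. Along a subsequence $\tau_\nu$ converges. By Lemma 3.1, the corresponding zeros of $\xi_{U_\nu}$ converge to a zero $c_\lambda$ of $\xi_0$. So they eventually equal $c_\lambda(U_\nu)$.

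Hence, on a small open ball around $x^2$, every such free pair with simple roots has $\tau=\tau_\lambda(U)$ for some $\lambda$. Lemma 2.1 and continuity extend this to pairs with multiple roots.

Conversely, let $U$ lie in this ball. Consider $x^2+s(U-x^2)+s'x^3$, for $(s,s')$ in the convex set where this function lies in the ball. The discriminant of $\tau_\lambda$ is holomorphic in $(s,s')$. By Proposition 3.3 it is nonzero for $s=0$ and small $s'\ne0$. So $(U,\tau_\lambda(U))$ is a limit of pairs with simple roots that come from zeros of the corresponding fields. These pairs are free, hence so is their limit. ∎

## 4. Roots do not escape

Put $\nabla T=T'-\varphi T$. In a flat coordinate, $\partial_x(T/x'^2)=\nabla T/x'^3$. The leading terms of $\nabla T$ are
$$-(m_s+k_s)\,t_s\,(z-s)^{-m_s-1}\ \text{ at } s\in S_0,\qquad (m_\infty+k_\infty)\,t_\infty\, z^{m_\infty-5}\ \text{ at }\infty.\tag{4.1}$$
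If all $t_s\neq0$, then $\nabla T$ has exactly $r$ zeros in $\mathbb C\setminus S_0$, counted with multiplicity.

Let $\rho(z)=\operatorname{dist}(z,S_0)$, or $\rho(z)=1+|z|$ if $S_0$ is empty.

**Lemma 4.1.** *Let $z_\nu$ be a root of $P_\nu\in M(T_\nu)$. Put $\rho_\nu=\rho(z_\nu)$ and*
$$F_\nu(y)=\rho_\nu^3\,(\nabla T_\nu)(z_\nu+\rho_\nu y).$$
*It is impossible that $F_\nu(0)\to\infty$ while $F_\nu/F_\nu(0)$ is locally bounded on $|y|<1$.*

*Proof.* Use the variable $y=(z-z_\nu)/\rho_\nu$. The functions $\rho_\nu\varphi(z_\nu+\rho_\nu y)$ are locally bounded on $|y|<1$. Pass to a subsequence along which they converge and each root of $P_\nu$ converges on the $y$-sphere. The flat coordinates $x_\nu=y+O(y^2)$ then converge too.

Take a small coordinate disc whose closure contains no limit of roots other than $0$. On it, the term $h$ in (2.1) is uniformly bounded. So near $0$,
$$U_\nu'=F_\nu/(dx_\nu/dy)^3+O(1).$$
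Apply (2.4) to all $m\ge1$ roots in the disc. This gives $0=F_\nu(0)(m+o(1))$, a contradiction. ∎

At a point with $m_s=2$ we need the following lemma, which produces the zeros of the Kac determinant.

**Lemma 4.2.** *Let $a\ne0$, and let $K$ be a polynomial of degree $m\ge1$ with $K(0)\ne0$. Put*
$$Q=\frac{p^2-1/4}{z^2}-2(\log K)''+\frac{a-2}z(\log K)'.$$
*Suppose $\psi''=(Q+Ez^{a-2})\psi$ has trivial monodromy at the roots of $K$ for all $E$. Then $4p^2=(i-aj)^2$ for some positive integers $i,j$ with $ij\le m$.*

*Proof.* At infinity, $z^2Q\to q^2-\frac14$, where $q^2=p^2+ma$. Let $z_k$ be the distinct roots of $K$ and $d_k$ their indices. Put $\delta=\sum d_k$.

**Step 1: an invariant space.** Let $y$ be a flat coordinate centred at $z_k$, and write $d=d_k$. By (2.2), the operator $\partial_y^2-V$ preserves
$$\operatorname{span}(y^{-d},y^{-d+2},\dots,y^{d-2})+y^d\,\mathbb C\{y\}.\tag{4.2}$$
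For a function with a pole of order at most $d$, membership in (4.2) amounts to $d$ linear conditions.

Let $\mathcal W_\mu$ be the space of functions
$$\psi=z^{\mu+1/2}f(z),\qquad f=\frac{n(z)}{\prod(z-z_k)^{d_k}},\qquad n\in\mathbb C[z],\ \deg n\le\delta,$$
such that $(y')^{1/2}\psi$ lies in (4.2) at every $z_k$. The operator $z^{2-a}(\partial_z^2-Q)$ maps $\mathcal W_\mu$ to $\mathcal W_{\mu-a}$. It multiplies $f(0)$ by $\mu^2-p^2$, and $f(\infty)$ by $\mu^2-q^2$.

Let $\Theta(\mu)$ be the determinant of the $\delta$ conditions applied to $n=1,z,\dots,z^{\delta-1}$. It is an exponential times a polynomial in $\mu$.

**Step 2: $\Theta\not\equiv0$.** Suppose otherwise. Then for every large $\mu$ there is an element of $\mathcal W_\mu$ with
$$f=\sum_k\sum_{i=1}^{d_k}c_{ki}\big(\mu(z/z_k-1)\big)^{-i},\qquad \max|c_{ki}|=1 .$$
Let $\mu\to\infty$ along a sequence on which the $c_{ki}$ converge. Choose $k$ for which some limit is nonzero, and use the variable $\eta=\mu(z/z_k-1)$.

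After normalization, the flat coordinate tends to $\eta$, and $(y')^{1/2}\psi$ tends to $e^\eta g(\eta)\eta^{-d}$. Here $g\neq0$ is a polynomial of degree less than $d=d_k$. The conditions (4.2) pass to the limit and give
$$e^\eta g(\eta)-e^{-\eta}g(-\eta)=O(\eta^{2d+1}).$$
The left side is killed by $(\partial^2-1)^d$, an operator of order $2d$. So it vanishes identically, which forces $g=0$. This is a contradiction.

**Step 3: a functional equation.** For generic $\mu$, the space $\mathcal W_\mu$ is a line. Cramer's rule gives $f(\infty)/f(0)=C\,\Theta(\mu)/\Theta(\mu+1)$, with $C\neq0$ independent of $\mu$. Step 1 now yields
$$(\mu^2-q^2)\,\Theta(\mu)\,\Theta(\mu+1-a)=(\mu^2-p^2)\,\Theta(\mu+1)\,\Theta(\mu-a).$$
Sum $e^{t\mu}$ over the zeros of each side. With $A=q+p$ and $B=q-p$, the result is
$$(1-e^{At})(1-e^{Bt})=\chi(t)\,(1-e^t)(1-e^{at}),\qquad \chi(t)=\sum_{\Theta(\mu)=0}e^{(\mu+q-1)t}.\tag{4.3}$$
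Note that $AB=ma\ne0$ and $(A-B)^2=4p^2$.

**Step 4: arithmetic.** Evaluate (4.3) at $t=2\pi\sqrt{-1}$ and at $t=2\pi\sqrt{-1}/a$. One of $A,B$ lies in $\mathbb Z$, and one lies in $a\mathbb Z$. If $\{A,B\}=\{i,aj\}$ with integers $i,j$, then $ij=m$ and we are done.

Otherwise we may assume that $A\in\mathbb Z\cap a\mathbb Z$ and $B\notin\mathbb Z\cup a\mathbb Z$. Then $a=\sigma u/w$, with $\sigma=\pm1$ and coprime positive integers $u,w$. Changing the signs of both $A$ and $B$ if necessary, we have $A=ul$ with $l\ge1$.

The right side of (4.3) has a double zero at $t=2\pi\sqrt{-1}\,w$. So $b:=\sigma wB=m/l$ is a positive integer. With $\zeta=e^{t/w}$, (4.3) shows that
$$\frac{(1-\zeta^{uwl})(1-\zeta^b)}{(1-\zeta^u)(1-\zeta^w)}$$
is a polynomial with nonnegative coefficients.

It follows that $b=ju+iw$ with integers $i,j\ge0$. For $b\ge uw$ this is automatic. For $b<uw$, the coefficient of $\zeta^b$ is the number of such representations minus one. We may take $j<w$. Then $B=aj+\sigma i$, and our assumption on $B$ gives $i,j\ge1$.

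* If $\sigma=1$, then $B-A=i-a(wl-j)$ and $0<i(wl-j)\le lb=m$.
* If $\sigma=-1$, then $A-B=(ul+i)-aj$ and $0<(ul+i)j\le lb=m$. ∎

**Proposition 4.3.** *Let $T_\nu\to T$ and $P_\nu\in M(T_\nu)$. If $T$ is non-resonant at $s$, then the roots of the $P_\nu$ do not accumulate at $s$.*

*Proof.* Suppose roots $z_\nu$ tend to $s$. If $m_s\ge3$, then (4.1) contradicts Lemma 4.1.

Let $m_s=2$ and $s\in S_0$, say $s=0$. Take $z_\nu$ to be a root of smallest modulus, and put $z=z_\nu y$. Along a subsequence, $P_\nu(z_\nu y)/P_\nu(0)$ tends to a polynomial $K$ with $K(0)=1$ and $1\le\deg K\le N$. After rescaling $E$, equation (1.2) tends to the equation of Lemma 4.2 with $a=k_s+2$ and $p^2=\hat t_s+\frac14$. Trivial monodromy passes to the limit, so $T$ is resonant at $s$.

For $s=\infty$, take $z_\nu$ to be a root of largest modulus, put $z=z_\nu/y$, and replace $\psi$ by $y\psi$. The same argument applies with $K=\lim z^{-N}P_\nu(z)$. The factor $z^N$ accounts for the shift from $t_\infty$ to $\hat t_\infty$. ∎

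## 5. The count for large $T$

**Lemma 5.1.** *For generic $T\in\mathcal T$, all $t_s$ are nonzero and the $r$ zeros of $\nabla T$ are simple. Unless the data are exceptional, for generic $T$ the function $u=T/x'^2$ also has $u_{xxx}\ne0$ at these zeros.*

*Proof.* Since $e\ge1$, the functional $T\mapsto u_x(z_0)$ is nonzero for every $z_0\notin S$. Bertini's theorem gives the first claim.

Suppose the functionals $u_x(z_0)$ and $u_{xxx}(z_0)$ are independent for some $z_0$. Dependence is an algebraic condition on $z_0$, so they are independent for all but finitely many $z_0$. The set of $T$ for which both vanish at some point then has positive codimension.

Otherwise, all $u$ in a space of dimension $e+1$ satisfy one equation $u_{xxx}=c(x)u_x$. So $e\le2$.

If $e=2$, this space is the full solution space. It therefore contains $1$ and has constant Wronskian. It is spanned by $f,zf,z^2f$, where $f=\Pi^{-1}\prod_{S_0}(z-s)^{-m_s}$. Its Wronskian in $x$ is proportional to $(f\Pi^{-1/2})^3$, so $k_s=-2m_s/3$ for all $s$. Since the space contains $1$, the function $\Pi$ is rational, and so $3\mid m_s$. As $\sum m_s=6$, we are in one of the first two exceptional cases.

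If $e=1$, the pole orders are $2$ and $3$. The space is spanned by $x^{-2}$ and $x^{2\alpha}$, where $1/(\alpha+1)=k_s+2$ at the double pole and $\alpha\neq0$. Equating the two values of $u_{xxx}/u_x$ gives $(2\alpha-1)(2\alpha-2)=12$. Since $\alpha\ne-1$, we get $\alpha=5/2$. ∎

**Proposition 5.2.** *Let $T$ be generic as in Lemma 5.1. For all small $\varepsilon\ne0$ we have $|M(\varepsilon^{-4}T)|=p_r(N)$. Unless the data are exceptional, all these polynomials have simple roots.*

*Proof.* Let $\zeta_1,\dots,\zeta_r$ be the zeros of $\nabla T$. Consider any sequence $\varepsilon\to0$ with $P\in M(\varepsilon^{-4}T)$. By Lemma 4.1 and (4.1), the roots can accumulate only at the $\zeta_i$.

Near $\zeta_i$, centre and scale the flat coordinate so that
$$u_i=T/x'^2=u_i(0)+x^2+\kappa_ix^3+\cdots.$$
On a small fixed disc, $U=\varepsilon^{-4}u_i+h_i$ with $h_i$ bounded.

We claim that the roots $x_k$ in this disc are $O(\varepsilon)$. Otherwise, along a subsequence, $\delta=\max|x_k|$ satisfies $\delta/|\varepsilon|\to\infty$ and all $x_k/\delta$ converge. Let $y\ne0$ be one of the limits, and let $J=\{k:x_k/\delta\to y\}$. Multiplying (2.4) by $\delta^3$ gives
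$$(\delta/\varepsilon)^4\,\big(2|J|y+o(1)\big)=O(1),$$
which is impossible.

The sequence was arbitrary, so there is an $R$ with $|x_k|<R|\varepsilon|$ for all small $\varepsilon$ and all $P$. Enlarge $R$ so that Section 3 applies for every $n\le N$.

Put $x=\varepsilon t$. Let $\tau_i(t)$ be the monic polynomial whose roots are the rescaled roots near $\zeta_i$. Then $P\in M(\varepsilon^{-4}T)$ if and only if each pair $(U_i,\tau_i)$ is free, where
$$U_i(t)=\varepsilon^{-2}\big(u_i(\varepsilon t)-u_i(0)\big)+\varepsilon^2\big(h_i(\varepsilon t)-h_i(0)\big).\tag{5.1}$$
The function $U_i$ depends holomorphically on $\varepsilon$ and, through $h_i$, on $\tau=(\tau_1,\dots,\tau_r)$. At $\varepsilon=0$ it equals $t^2$.

By Proposition 3.4, freeness means that
$$\tau_i=\tau_{\lambda^i}\big(U_i(\,\cdot\,;\varepsilon,\tau)\big),\qquad i=1,\dots,r,$$
for some tuple of partitions $(\lambda^1,\dots,\lambda^r)$ of total size $N$. At $\varepsilon=0$ the right side is the constant $W_{\lambda^i}$. So every solution is near $(W_{\lambda^i})_i$, and the implicit function theorem gives exactly one solution for each tuple. It is holomorphic in $\varepsilon$, and different tuples give different solutions. This proves the count.

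Substitute such a solution into (5.1). The coefficient of $\varepsilon^k$ is then a polynomial in $t$ of degree at most $k+2$, and for $k=1$ it is $\kappa_it^3$. In the non-exceptional case $\kappa_i\ne0$, so Proposition 3.3 shows that the roots are simple. ∎

## 6. Proof of Theorem B

Let $\mathcal B$ be the affine variety of monic polynomials of degree $N$ with no roots in $S_0$. Put
$$\mathcal M=\{(T,P):P\in M(T)\}\subset\mathcal T\times\mathcal B .$$

**Lemma 6.1.** *The set $\mathcal M$ is Zariski closed. Each of its irreducible components has dimension at least $\dim\mathcal T$.*

*Proof.* Suppose first that $P\in\mathcal B$ has simple roots $z_k$. Let $\omega_k=x'(z_k)^3c_1$, where $c_1$ is the coefficient of $x-x_k$ in the Laurent expansion of $V$. This does not depend on the flat coordinate. It is a polynomial in the Laurent coefficients at $z_k$ of $\varphi$ and of the potential in (1.2) at $E=0$.

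Let $I(T,P)$ be the polynomial of degree less than $N$ with $I(z_k)=\omega_k$. By symmetry in the roots, $I$ is a regular map off the discriminant. The closure $\Gamma\subset\mathcal T\times\mathcal B\times\mathbb C^N$ of its graph is irreducible of dimension $\dim\mathcal T+N$. Its Zariski and classical closures agree. We claim that
$$\Gamma\cap\{I=0\}=\mathcal M\times\{0\}.$$
Since $I=0$ consists of $N$ equations, this proves the lemma.

Let $(T_\nu,P_\nu,I_\nu)$ in the graph tend to $(T,P,0)$. On a disc around a root of $P$, subtract from $U$ a primitive in $x$ of $I_\nu/x'^3$. By (2.3), the resulting pair is free. The correction tends to zero, so $P\in M(T)$.

Conversely, let $P\in M(T)$. Apply Lemma 2.1 on disjoint discs around the distinct roots of $P$. The roots of the resulting pairs $(U_\nu,\tau_\nu)$ define polynomials $P_\nu\to P$ with simple roots. Let $\tilde U_\nu$ be the function in (2.1) for $(T,P_\nu)$.

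The numbers $\omega_k$ for $(T,P_\nu)$ are the values at the roots of $x'^3\,\partial_x(\tilde U_\nu-U_\nu)$. This holomorphic function tends to zero on a fixed neighbourhood of the roots of $P$. Hermite's integral formula for the interpolating polynomial gives $I(T,P_\nu)\to0$. ∎

Let $\pi:\mathcal M\to\mathcal T$ be the projection. If $P$ is isolated in $M(T)$, then $\pi$ is a finite map of analytic germs at $(T,P)$. By Lemma 6.1, it maps every neighbourhood of $(T,P)$ onto a neighbourhood of $T$. This is the persistence claimed in part 2.

Let $\mathcal T^\circ$ be the nonempty Zariski-open set of $T$ that are non-resonant at every $s$. By Proposition 4.3, $\pi$ is proper over $\mathcal T^\circ$. Its fibres there are compact affine varieties, hence finite. So $\pi$ is a finite unramified covering over a nonempty Zariski-open set $O\subset\mathcal T^\circ$.

Choose $T\in O$ satisfying Lemma 5.1. Then $\varepsilon^{-4}T\in O$ for small $\varepsilon\ne0$, so the covering has degree $p_r(N)$ by Proposition 5.2.

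The points of $O$ whose fibre contains a polynomial with a multiple root form a Zariski-closed subset. In the non-exceptional case it is a proper subset, again by Proposition 5.2, and we remove it. This proves part 1. Together with persistence, it gives the bound in part 2.

Finally, let $T\in\mathcal T^\circ$, and let $\Omega$ be a small ball around $T$. By properness, $\pi^{-1}(\Omega)$ is a disjoint union of neighbourhoods of the points of the fibre. Each of them is a covering over the connected set $\Omega\cap O$, of positive degree by persistence. These degrees are the multiplicities, and they sum to $p_r(N)$. This proves part 3. ∎

## 7. Applications

### Proof of Theorem A

Take
$$S=\{0,\infty\},\qquad (m_0,m_\infty)=(2,3),\qquad k_0=-2+\frac1{\alpha+1}.$$
Then $r=1$, and the numbers $m_s+k_s$ are $1/(\alpha+1)$ and $\alpha/(\alpha+1)$. Both are nonzero. With $z=x^{2\alpha+2}$, the monster potentials correspond to $M(T)$ for
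$$T=\frac{t_0}{z^2}+\frac{t_\infty}z,\qquad 1+4t_0=\frac{L+1/4}{(\alpha+1)^2},\qquad t_\infty=\frac1{4(\alpha+1)^2}.$$

Rescaling $z$ changes $t_\infty$ by an arbitrary nonzero factor and fixes $t_0$. So Theorem B(1) holds for all but finitely many $L$, which is part 2. Non-resonance is exactly the hypothesis of part 3.

For arbitrary $L$, the function $T$ is non-resonant at $\infty$. By Proposition 4.3, $M(T)$ is a bounded, locally closed algebraic subset of $\mathbb C^N$. It is therefore finite, and Theorem B(2) gives part 1. ∎

### The Fateev model

Bazhanov and Lukyanov [BL] consider the equation $\psi''=(Q+E\Pi)\psi$ on the sphere with three punctures, where $k_s=a_s-2$, $0<a_s<2$ and $\sum a_s=2$. The potential $Q$ is Fuchsian, with exponents $\frac12\pm p_s$ at the punctures. It has $N$ further double poles with leading coefficient $2$, each with trivial monodromy for all $E$. They predicted that there are $p_3(N)$ such operators.

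**Corollary 7.1.** *For all such $a_s$, all $N$ and generic $(p_s)$, there are exactly $p_3(N)$ of these operators.*

*Proof.* Put one puncture at $\infty$ and take all $m_s=2$, so $r=3$. The condition $c_{-1}=0$ in (2.2) says that $Q$ has residue $\varphi(z_k)$ at each additional pole $z_k$. So the equation has the form (1.2), with $\hat t_s=p_s^2-\frac14$ and $P$ having simple roots. The three $t_s$ are linear coordinates on $\mathcal T$. Apply Theorem B(1). ∎

### Even elliptic potentials

Let $\omega_0,\dots,\omega_3$ be the 2-torsion points of an elliptic curve, and let $n_i\in\mathbb Z_{\geq0}$. Consider
$$\sum_{i=0}^3n_i(n_i+1)\,\wp(x-\omega_i)+2\sum_{k=1}^N\big(\wp(x-x_k)+\wp(x+x_k)\big),$$
where the $x_k$ are not 2-torsion points but may coincide. For $N=2$, Treibich [T] found 27 monodromy-free potentials on a generic curve. Chou, Wang and Wu [CWW] extended this count, with multiplicity, to every curve.

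**Corollary 7.2.** *For every elliptic curve, all $n_i$ and all $N$, the number of these potentials that are monodromy-free, counted with multiplicity, is $p_6(N)=6,27,98,315,\dots$*

*Proof.* At the $\omega_i$, condition (2.2) holds by evenness. Put $z=\wp(x)$. There are four punctures, each with $m_s=2$ and $k_s=-1$, so $r=6$. At the puncture $\wp(\omega_i)$ we have $1+4\hat t_s=(n_i+\frac12)^2$, which is not the square of an integer. Apply Theorem B(3). ∎

### Polynomial potentials

Oblomkov [O] classified the monodromy-free rational extensions of $x^2$. Taking $S=\{\infty\}$ and $m_\infty=d+4$ in Theorem B extends his count to every degree.

**Corollary 7.3.** *Let $U$ be any polynomial of degree $d\ge2$. Counted with multiplicity, there are exactly $p_{d-1}(N)$ monic $P$ of degree $N$ such that $U-2(\log P)''$ is monodromy-free. For generic $U$ of degree $d\ge3$, they are distinct and have simple roots.*

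### Laguerre Wronskians

Let $\Phi^{(\beta)}_{\lambda,\mu}$ be the monic Laguerre Wronskians of [BK], in the parametrization of [MR]. They have degree $|\lambda|+|\mu|$ and depend polynomially on $\beta$. By [MR], for $\beta\notin\mathbb Z$ they are pairwise distinct and nonzero at the origin, and each of them makes
$$x^2+\frac{\beta^2-1/4}{x^2}-2\frac{d^2}{dx^2}\log P(x^2)\tag{7.1}$$
monodromy-free away from $0$. Masoero and Ruzza ask whether Darboux transformations give all such potentials [MR, Conjecture 5.14].

**Corollary 7.4.** *Let $\beta\in\mathbb C$, and let $P$ be monic with $P(0)\ne0$. If (7.1) is monodromy-free away from $0$, then $P=\Phi^{(\beta)}_{\lambda,\mu}$ for some $\lambda,\mu$. Moreover, each $\Phi^{(\beta)}_{\lambda,\mu}$ has simple zeros for all but finitely many $\beta$.*

*Proof.* Put $z=x^2$, $k_0=-1$ and $(m_0,m_\infty)=(2,4)$, so $r=2$. In $T=t_0/z^2+t/z+t_\infty$, the term $t/z$ is absorbed into $E$. A nonzero $t_\infty$ is normalized by rescaling $z$. The remaining parameter is $1+4t_0=\beta^2$.

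By Theorem B(1), for all but finitely many $\beta$ there are exactly $p_2(N)$ solutions of degree $N$, all with simple roots. If also $\beta\notin\mathbb Z$, they must be the $p_2(N)$ Laguerre Wronskians. In particular, the discriminant of each Wronskian is a nonzero polynomial in $\beta$.

For arbitrary $\beta$, the set $M(T)$ is finite, as in the proof of Theorem A. By Theorem B(2), each of its elements is a limit of polynomials $\Phi^{(\beta')}_{\lambda,\mu}$ with $\beta'\to\beta$. It therefore equals some $\Phi^{(\beta)}_{\lambda,\mu}$. ∎
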